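\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\MCP}{MCP}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\title{Margulis Lemma on MCP(K,N) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Margulis Lemma with uniformly bounded index for essentially non-branching $\MCP(K,N)$ spaces. Up to index $C(N)$, a discrete group generated by small isometries is polycyclic of bounded length and has nilpotent commutator subgroup. A family of Finsler cones shows that it need not be nilpotent up to bounded index. The main tool is a count of geodesics, which replaces the splitting theorem and the regularity theory of flows.
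\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper proves a Margulis Lemma with uniformly bounded index under the measure contraction property $\MCP(K,N)$, the weakest of the usual synthetic lower bounds on Ricci curvature. A group $G$ is \textit{polycyclic of length} $\le n$ if there is a chain $1=G_0\triangleleft\dots\triangleleft G_n=G$ with cyclic quotients. The number of infinite quotients is its \textit{Hirsch length}. For a group of isometries $\Gamma$, we write $\Gamma_\varepsilon(p)$ for the subgroup generated by the elements that move the point $p$ by at most $\varepsilon$.

\begin{Thm}\label{thm:margulis}
Given $K\in\R$ and $N>1$, there are $\varepsilon(K,N)>0$ and $C(N)\in\mathbb N$ with the following property. Let $(X,d,\mm,p)$ be a pointed essentially non-branching $\MCP(K,N)$ space and $\Gamma$ a discrete group of measure preserving isometries. Then $\Gamma_\varepsilon(p)$ has a normal subgroup $G$ of index $\le C$ such that
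\begin{enumerate}
\item $G$ is polycyclic of length $\le C$, and its Hirsch length is $\le N$.
\item $[G,G]$ is nilpotent, and $G$ is finite-by-nilpotent.
\end{enumerate}
Moreover, every subgroup of $\Gamma_\varepsilon(p)$ is generated by $C$ elements, and $\dim H_1(\Gamma_\varepsilon(p);\F_\ell)\le N$ for all primes $\ell>C$. If $K\ge0$, then $\varepsilon$ is arbitrary.
\end{Thm}

\begin{Cor}\label{cor:pi1}
Let $(X,d,\mm,p)$ be a non-branching, semi-locally simply connected $\CD(K,N)$ space, for instance a complete reversible Finsler manifold with $\mathrm{Ric}_N\ge K$. Then the image of
\[ \pi_1(B_{\varepsilon/3}(p),p)\to\pi_1(X,p) \]
has a subgroup of index $\le C$ satisfying (1) and (2). If $\mathrm{diam}(X)\le D$, then $\pi_1(X)$ is generated by $C(K,N,D)$ elements.
\end{Cor}

Fukaya--Yamaguchi found a polycyclic subgroup of bounded index in the fundamental group of an almost non-negatively curved manifold \cite{FY92}. A nilpotent subgroup of bounded index was obtained by Kapovitch--Petrunin--Tuschmann in that setting \cite{KPT10}, by Kapovitch--Wilking under a lower Ricci curvature bound \cite{KW11}, and by Deng--Santos-Rodr\'iguez--Zamora--Zhao for $\RCD^*(K,N)$ spaces \cite{DSZZ23}. All these proofs rest on a splitting theorem, and there is none here. Strictly convex normed spaces and Heisenberg groups \cite{J09} satisfy our hypotheses, and their lines need not split off.

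The theorem of Breuillard--Green--Tao applies to every doubling space \cite{BGT12}. It gives nilpotency modulo a finite normal subgroup, about which it says nothing; in particular, it has no content when $\Gamma$ is finite. Theorem \ref{thm:margulis} controls that subgroup. As far as we know, no bound on the index or on the number of generators was available for Finsler manifolds under these hypotheses. Some assumption on branching is needed, since Sosa found a compact $\MCP(0,3)$ space on which $(\Z/2)^k$ acts effectively for every $k$ \cite{S18}.

Our proof counts geodesics. Fix $x,y\in X$ and consider the geodesics from $x$ to the orbit of $y$. Measure contraction implies that, on average, few of them consist mostly of pieces that remain minimizing in $X/\Gamma$. On the other hand, every subgroup of $\Gamma$ produces geodesics of this kind. Our choice of generators is modeled on Gromov's short basis \cite{G78}, and cutting a geodesic in half in this context goes back to Sormani \cite{S00}. The use of the group ring is borrowed from Olson's work on zero sums \cite{O69}.

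\subsection{Main counting estimates}

The count has two direct consequences, both with explicit constants. Put
\[ \kappa(R):=\exp\big(2R\sqrt{(N-1)K^-}\big),\qquad K^-:=\max\{-K,0\}. \]

\begin{Thm}\label{thm:generators}
Let $(X,d,\mm,p)$ be a pointed essentially non-branching $\MCP(K,N)$ space, $D>0$, and $H$ a discrete group of measure preserving isometries with $H=H_D(p)$.
\begin{enumerate}
\item $H$ is generated by at most $2\cdot36^N\kappa(3D)^4$ elements.
\item If $\F$ is a field and $I\subset\F[H]$ is the augmentation ideal, then for all $m\ge1$,
\[ \dim_\F\F[H]/I^m\le2\,(18m)^N\kappa(3mD)^4 . \]
\end{enumerate}
\end{Thm}

Part (1) was known, with an inexplicit constant, for Riemannian manifolds \cite{KW11} and $\RCD$ spaces \cite{SZ23}. The exponent $N$ in part (2) is sharp, as $\Z^N$ acting on $\R^N$ shows.

The next result is the main step towards Theorem \ref{thm:margulis}. Its proof applies the theory of approximate groups to initial segments of an order on the group, in place of metric balls. The \textit{rank} of a group is the least $\rho$ such that every subgroup is generated by $\rho$ elements, and a \textit{section} is a quotient of a subgroup.

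\begin{Thm}\label{thm:finite}
Let $(X,d,\mm,p)$ be a pointed essentially non-branching $\MCP(K,N)$ space with $\kappa(10)\le2$. Let $H$ be a finite group of measure preserving isometries with $d(p,hp)\le1$ for all $h\in H$. Then the following are bounded in terms of $N$:
\begin{enumerate}
\item The rank of $H$.
\item The order of each non-abelian simple section of $H$.
\item The derived length of each subgroup of $H$ of prime power order.
\end{enumerate}
\end{Thm}

\subsection{Failure of nilpotency}

In Theorem \ref{thm:margulis}, one cannot ask for $G$ itself to be nilpotent.

\begin{Thm}\label{thm:example}
For every $C$ there are a non-branching $\MCP(0,2100)$ space $X$ and a finite metabelian group of measure preserving isometries of $X$ that fixes a point $o$ and has no nilpotent subgroup of index $\le C$. The complement of $o$ is a smooth reversible Finsler $4$-manifold on which the group acts freely.
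\end{Thm}

These spaces are cones. No such family exists among $\RCD(0,N)$ metric measure cones: the group would act freely on the cross-section, which is an $\RCD$ space of bounded diameter \cite{K15}, and \cite{DSZZ23} would apply.

\begin{Rem}
We do not decide whether $G$ can be taken nilpotent when the action is free, or when $X$ satisfies $\CD(K,N)$. In particular, for fundamental groups of $\RCD$ spaces the conclusion of \cite{DSZZ23} is stronger than ours. We also do not obtain the bound $N$ for the polycyclic length. The constants in Theorems \ref{thm:margulis} and \ref{thm:finite} are ineffective because they depend on \cite{BGT12}.
\end{Rem}

\subsection{Structure of the paper}

Section \ref{sec:preamble} collects the tools we use. Section \ref{sec:count} contains the count of geodesics and the proof of Theorem \ref{thm:generators}. Section \ref{sec:finite} treats finite groups and proves Theorem \ref{thm:finite}. The examples of Theorem \ref{thm:example} are built in Section \ref{sec:cones}. Theorem \ref{thm:margulis} and Corollary \ref{cor:pi1} are deduced in Section \ref{sec:main}.

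\section{Preamble}\label{sec:preamble}

\subsection{Notation}

Metric measure spaces are proper and geodesic, and their measures are Radon with full support. If $x$ and $y$ are joined by a unique minimizing geodesic, we denote it by $\gamma_{x,y}:[0,1]\to X$. A discrete group of isometries acts properly, so it is countable. For a group $G$, we write $G'=[G,G]$, and $G^{(j)}$ is the $j$-th derived subgroup. The letter $\ell$ always denotes a prime.

\subsection{$\MCP(K,N)$ spaces; contraction, bisectors, and quotients}

The measure contraction property is due to Ohta and Sturm \cite{O07,S06}. We use it only through the following result \cite[Theorem 1.1]{CM17}.

\begin{Thm}\label{thm:cm}
(Cavalletti--Mondino) Let $(X,d,\mm)$ be an essentially non-branching $\MCP(K,N)$ space. Let $\mu_0=\rho_0\mm$ and $\mu_1$ be probability measures supported in a set of diameter $2R$, with $\rho_0$ bounded. There is a unique optimal dynamical plan from $\mu_0$ to $\mu_1$, and it is induced by a map. At time $t<1$, its density is at most $\kappa(R)(1-t)^{-N}\|\rho_0\|_\infty$.
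\end{Thm}

Except in Section \ref{sec:cones}, $X$ is such a space.

\begin{Cor}\label{cor:basic}
Let $x\in X$.
\begin{enumerate}
\item Almost every $y$ is joined to $x$ by a unique minimizing geodesic. For Borel $Z\subset X$ and $t\in(0,1]$,
\begin{equation}\label{eq:mcp}
\mm(\{y : d(x,y)\le R,\ \gamma_{x,y}(t)\in Z\})\le\kappa(R)\,t^{-N}\mm(Z).
\end{equation}
\item If $x'\ne x$, the bisector $\{y: d(x,y)=d(x',y)\}$ is null.
\item The fixed set of an isometry $g\neq1$ is null.
\end{enumerate}
\end{Cor}

\begin{proof}
For (1), take $\mu_1=\delta_x$ and let $\mu_0$ be the normalized restriction of $\mm$ to a ball. Every measurable choice of geodesics gives an optimal plan, so the choice is unique almost everywhere. For (2), suppose a bounded subset of the bisector has positive measure, and let $\mu_0$ be uniform on it. All couplings of $\mu_0$ with $(\delta_x+\delta_{x'})/2$ have the same cost. The product coupling is then optimal, but it is not induced by a map. For (3), pick $z$ with $gz\ne z$; the fixed set lies in the bisector of $z$ and $gz$.
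\end{proof}

Conversely, the assertion in (1) for all $x$ and $R$, with $\kappa=1$, implies $\MCP(0,N)$ directly from the definition.

Let $H$ be a discrete group of measure preserving isometries. Pick a point with trivial stabilizer, and let $\DD$ be its open Dirichlet domain. By Corollary \ref{cor:basic}, the translates of $\DD$ partition $X$ up to a null set. For a Borel set $\cA\subset X\times X$ invariant under the diagonal action of $H$, define
\[ \mu(\cA):=\int_{\DD\times\DD}\#\{h\in H:(x,hy)\in\cA\}\,d\mm(x)\,d\mm(y). \]
This is the product measure of $\cA\cap(\DD\times X)$. By invariance, it is also the product measure of $\cA\cap(X\times\DD)$.

\begin{Lem}\label{lem:pieces}
For $\cA$ as above and $0\le s<t\le1$,
\[ \mu(\{(x,y): d(x,y)\le R,\ (\gamma_{x,y}(s),\gamma_{x,y}(t))\in\cA\})\le\kappa(R)^2(t-s)^{-N}\mu(\cA). \]
\end{Lem}

\begin{proof}
Let $\mathcal B$ be the set of pairs $(x,z)$ with $d(x,z)\le R$ and $(\gamma_{x,z}(s/t),z)\in\cA$. Applying \eqref{eq:mcp} with center $z\in\DD$ and integrating gives $\mu(\mathcal B)\le\kappa(R)(1-s/t)^{-N}\mu(\cA)$. A subsegment of a unique minimizing geodesic is again unique, so each pair in the statement satisfies $(x,\gamma_{x,y}(t))\in\mathcal B$. Now apply \eqref{eq:mcp} with center $x\in\DD$.
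\end{proof}

For a base point $p$, set $U_r:=H\cdot B_r(p)$ and $v(r):=\mm(U_r\cap\DD)\in(0,\infty)$.

\begin{Lem}\label{lem:bg}
If $r\le R$, then $v(R)\le\kappa(R)(R/r)^Nv(r)$.
\end{Lem}

\begin{proof}
Let $V$ be the set of points strictly closer to $p$ than to any other point of $Hp$, and let $n$ be the order of the stabilizer of $p$. Bisectors are null, so $n\,v(r)=\mm(V\cap B_r(p))$. Minimizing geodesics from $p$ to points of $V$ stay in $V$. Apply \eqref{eq:mcp} with $Z=V\cap B_r(p)$ and $t=r/R$.
\end{proof}

\begin{Def}
A pair $(x,y)$ is \textit{generic} if the numbers $d(x,hy)$, $h\in H$, are distinct and $x$ is joined to each $hy$ by a unique minimizing geodesic. Such a pair orders $H$ by increasing $d(x,hy)$. It also orders the left cosets of any subgroup, by first appearance.
\end{Def}

By Corollary \ref{cor:basic}, almost every pair is generic. Each element has finitely many predecessors in the order.

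\subsection{Approximate groups}

A finite symmetric set $A\ni1$ in a group is a $\Lambda$\textit{-approximate group} if $A^2\subset YA$ for some symmetric $Y\subset A^3$ with $|Y|\le\Lambda$. We use \cite[Theorem 1.6]{BGT12} and \cite[Theorem 4.6]{T08}.

\begin{Thm}\label{thm:bgt}
(Breuillard--Green--Tao) For a $\Lambda$-approximate group $A$, there are a subgroup $E$ of the ambient group and a finite normal subgroup $F\triangleleft E$ with $F\subset A^4$ such that $A$ is covered by $C(\Lambda)$ left cosets of $E$. The group $E/F$ is nilpotent of step $\le C(\Lambda)$ and is generated by $C(\Lambda)$ elements.
\end{Thm}

\begin{Thm}\label{thm:tao}
(Tao) If $A,B$ are finite non-empty sets with $|AB|\le\Lambda\sqrt{|A||B|}$, then $A$ is covered by $C(\Lambda)$ left translates of a $C(\Lambda)$-approximate group of cardinality $\le C(\Lambda)\sqrt{|A||B|}$.
\end{Thm}

A $\Lambda$-approximate group satisfies $|A^4|\le\Lambda^3|A|$, so these two results combine as follows.

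\begin{Cor}\label{cor:product}
For each $c>0$ there is $C_1\in\mathbb N$ such that if $|A|,|B|\ge ck$ and $|AB|\le k$, then $A$ is covered by $C_1$ left cosets of a subgroup $E$ with $|E^{(C_1)}|\le C_1k$.
\end{Cor}

\subsection{Group Theory}

For a finite $\ell$-group $P$, let $P^n$ be the subgroup generated by the $n$-th powers, and put $P_t:=P^{\ell^t}$. The group $P$ is \textit{powerful} if $P'\le P^\ell$ for odd $\ell$, or $P'\le P^4$ for $\ell=2$. Quotients of powerful groups are powerful. The facts below are in \cite{LM87} and \cite[Chapter 2]{DDMS99}, except for the commutator formula, which is Shalev's interchanging lemma \cite{S93} (see also \cite[Chapter 11]{K98}).

\begin{Thm}\label{thm:powerful}
(Lubotzky--Mann, Shalev) A finite $\ell$-group of rank $\le\rho$ has a powerful normal subgroup of index $\le\ell^{C(\rho)}$. If $P$ is powerful, then:
\begin{enumerate}
\item The groups $P_t$ and $P^{(j)}$ are powerful, and $(P_t)^{\ell^s}=P_{t+s}$.
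\item The quotients $P_t/P_{t+1}$ are $\F_\ell$-vector spaces, and $x\mapsto x^\ell$ induces linear surjections $P_t/P_{t+1}\to P_{t+1}/P_{t+2}$.
\item The rank of $P$ equals $\dim P/P_1$.
\item $[P_t,P_t]=(P')^{\ell^{2t}}$. In particular, $[P_t,P_t]\le P_{2t+1}$.
\end{enumerate}
\end{Thm}

\begin{Lem}\label{lem:index}
Let $Q$ be a powerful $\ell$-group of rank $\le\rho$, and put $\alpha:=|Q/Q'|$. If $E\le Q$ has index $n$, then $[Q:E^{(j)}]\le(\alpha n)^{\rho2^j}$ for all $j$.
\end{Lem}

\begin{proof}
The subgroup $E$ is reached from $Q$ by successive normal subgroups of index $\ell$, so $Q^n\le E$. Also $Q^\alpha\le Q'$. By Theorem \ref{thm:powerful}, for each power $w$ of $\ell$,
\[ [Q^w,Q^w]=(Q')^{w^2}\ge Q^{\alpha w^2},\qquad [Q:Q^w]\le w^\rho. \]
By induction, $E^{(j)}\ge Q^{w}$ for $w=(\alpha n)^{2^j}/\alpha$.
\end{proof}

\begin{Pro}\label{pro:derived}
Let $P$ be a finite $\ell$-group of rank $\le\rho$, and let $L\in\mathbb N$. Assume that every powerful section $Q$ of $P$ satisfies $|Q|\le|Q/Q'|^L$. Then $P$ has derived length $\le C(\rho,L)$.
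\end{Pro}

\begin{proof}
By Theorem \ref{thm:powerful}, we may assume $P$ is powerful, of rank $s\ge1$. It suffices to find $q=q(\rho,L)$ such that $P^{(q)}$ has rank $<s$, since $P^{(q)}$ is powerful and we can iterate. Let $n$ be least with $\dim P_n/P_{n+1}<s$. The group $P_n$ has rank $<s$, so it is enough to show $P^{(q)}\le P_n$. After passing to $P/P_n$, we may assume $P_n=1$.

Put $\Lambda:=L\rho+2$, and choose $q$ with $2^{q-\rho}\ge\Lambda^{\rho(\rho+1)+1}$. Suppose $P^{(q)}\ne1$. For $0\le t<n$, let $\delta_i(t)$ be the dimension of the image of $P^{(i)}\cap P_t$ in $P_t/P_{t+1}$. The $\ell$-th power maps between these layers are isomorphisms, so $\delta_i(t)$ is non-decreasing in $t$. It is non-increasing in $i$.

Let $m\ge1$ be least with $P^{(s)}\not\le P_m$. Then $\delta_s(t)\ge1$ for $m-1\le t<n$. By Theorem \ref{thm:powerful}(4), $P^{(s+j)}\le P_{2^jm-1}$ for all $j$, and therefore $n\ge2^{q-s}m$. It follows that the intervals
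\[ [\Lambda^jm,\Lambda^{j+1}m),\qquad 0\le j\le s(s+1), \]
lie in $[0,n)$. The sum $\delta_0+\dots+\delta_s$ is monotone with values in $[0,s(s+1)]$, so it is constant on one of them, say $[a,\Lambda a)$. There each $\delta_i$ is constant and $s=\delta_0\ge\dots\ge\delta_s\ge1$. Hence $\delta_i=\delta_{i+1}$ on this interval for some $i<s$.

The image $Q$ of $P^{(i)}$ in $P/P_{\Lambda a}$ is powerful, and
\begin{gather*}
\log_\ell|Q|=\sum_{t<\Lambda a}\delta_i(t)\ge(\Lambda-1)a,\\
\log_\ell|Q/Q'|=\sum_{t<a}\big(\delta_i(t)-\delta_{i+1}(t)\big)\le sa .
\end{gather*}
This contradicts the hypothesis.
\end{proof}

We also need two classical results, found in \cite[Theorem 3.6]{W73} and \cite{J55}.

\begin{Thm}\label{thm:malcev}
(Mal'cev) A solvable subgroup of $GL_s(\F)$ has a subgroup of index $\le C(s)$ that is triangularizable over the algebraic closure of $\F$.
\end{Thm}

\begin{Thm}\label{thm:jennings}
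(Jennings) Let $G$ be a finitely generated torsion free nilpotent group of step $s$ and Hirsch length $h$. There are weights $w_1,\dots,w_h\in\{1,\dots,s\}$ such that $\dim\mathbb Q[G]/I^m$ is the number of $(n_1,\dots,n_h)\in\Z_{\ge0}^h$ with $\sum n_iw_i<m$.
\end{Thm}

\section{Proof of main counting estimates}\label{sec:count}

Fix a discrete group $H$ of measure preserving isometries of $(X,d,\mm)$ and a point $p\in X$.

\begin{Def}
A pair $(x,y)$ is \textit{minimal} if $d(x,y)\le d(x,hy)$ for all $h\in H$. Suppose $x,y$ are joined by a unique minimizing geodesic, and set $z_i:=\gamma_{x,y}(i/2m)$. We say $(x,y)$ is $m$\textit{-tight} if fewer than $m$ of the $2m$ pairs $(z_{i-1},z_i)$ fail to be minimal. For a generic pair, put
\[ n_{m,r}(x,y):=\#\{h\in H: d(x,hy)\le3r\text{ and }(x,hy)\text{ is }m\text{-tight}\}. \]
\end{Def}

This number does not change if $x$ and $y$ are moved separately by elements of $H$.

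\begin{Pro}\label{pro:count}
The average of $n_{m,r}$ over $(U_r\cap\DD)^2$ is at most $2(18m)^N\kappa(3r)^4$.
\end{Pro}

\begin{proof}
The integral of $n_{m,r}$ is $\mu(\cA)$, where $\cA$ is the set of $m$-tight pairs in $U_r\times U_r$ at distance $\le3r$. Their geodesics lie in $U_{3r}$. Let $\mathcal M$ be the set of minimal pairs in $U_{3r}\times U_{3r}$. For generic $(x,y)$, exactly one pair $(x,hy)$ is minimal, so $\mu(\mathcal M)=v(3r)^2$. Each pair in $\cA$ has more than $m$ of its $2m$ pieces in $\mathcal M$. By Lemmas \ref{lem:pieces} and \ref{lem:bg},
\[ m\,\mu(\cA)\le2m\,\kappa(3r)^2(2m)^Nv(3r)^2\le2m\,\kappa(3r)^4(18m)^Nv(r)^2. \qedhere \]
\end{proof}

To bound $n_{m,r}$ from below, we use that shortcuts on different pieces of a geodesic can be combined freely.

\begin{Lem}\label{lem:cube}
Let $(x,y)$ be generic and $h\in H$. If $(x,hy)$ is not $m$-tight, there are $a_1,\dots,a_m\in H$ such that $a_{i_1}\cdots a_{i_j}h$ precedes $h$ whenever $j\ge1$ and $i_1<\dots<i_j$.
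\end{Lem}

\begin{proof}
Let $z_0,\dots,z_{2m}$ subdivide $\gamma_{x,hy}$ evenly. Choose $m$ non-minimal pieces, in increasing order. If $(z_{k-1},z_k)$ is the $i$-th of them, pick $a_i$ with $d(z_{k-1},a_iz_k)<d(z_{k-1},z_k)$. Given $i_1<\dots<i_j$, put $b_k:=a_i$ if the $k$-th piece is the $i$-th chosen one and $i\in\{i_1,\dots,i_j\}$. Put $b_k:=1$ otherwise. The triangle inequality along the points $b_1\cdots b_kz_k$ gives
\[ d(x,a_{i_1}\cdots a_{i_j}hy)\le\sum_{k=1}^{2m}d(z_{k-1},b_kz_k)<d(x,hy). \qedhere \]
\end{proof}

\begin{Lem}\label{lem:coset}
Let $(x,y)$ be generic and let $E\le H$ be any subgroup. If $h$ is the first element of the $m$-th left coset of $E$, then $(x,hy)$ is $m$-tight.
\end{Lem}

\begin{proof}
Otherwise, take $a_1,\dots,a_m$ from Lemma \ref{lem:cube}. The $m$ elements $a_1\cdots a_ih$ precede $h$, so they lie in the first $m-1$ cosets. Thus $a_1\cdots a_ihE=a_1\cdots a_jhE$ for some $i<j$. Then $a_{i+1}\cdots a_jh$ belongs to $hE$ and precedes $h$, a contradiction.
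\end{proof}

The subgroup $E$ is allowed to depend on the pair $(x,y)$.

\begin{proof}[Proof of Theorem \ref{thm:generators}:]
(1) By Proposition \ref{pro:count}, there is a generic pair $x,y\in B_D(p)$ with $n_{2,D}(x,y)\le2\cdot36^N\kappa(3D)^4$. Let $h_0$ be the first element of $H$ and put $E_0:=\{1\}$. As long as $E_j\ne H$, let $h_{j+1}$ be the first element outside $h_0E_j$, and put
\[ E_{j+1}:=\langle E_j,h_0^{-1}h_{j+1}\rangle. \]
The elements $h_j$ are distinct, and by Lemma \ref{lem:coset} each pair $(x,h_{j+1}y)$ is $2$-tight.

The set $S:=\{h: d(p,hp)\le D\}$ contains $1$ and generates $H$, so it is not contained in a coset of a proper subgroup. Its elements satisfy $d(x,hy)\le3D$. Hence $d(x,h_{j+1}y)\le3D$, and the process stops after at most $n_{2,D}(x,y)$ steps.

(2) Put $r:=mD$, and choose a generic pair $x,y\in B_r(p)$ with $n_{m,r}(x,y)\le2(18m)^N\kappa(3r)^4$. The space $\F[H]/I^m$ is spanned by the words of length $<m$ in $S$, and such a word $h$ satisfies $d(x,hy)\le3r$. If $(x,hy)$ is not $m$-tight, take $a_1,\dots,a_m$ from Lemma \ref{lem:cube}. Expanding
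\[ (1-a_1)\cdots(1-a_m)h\in I^m \]
expresses $h$, modulo $I^m$, as a linear combination of its predecessors. By induction on the order, the elements counted by $n_{m,r}(x,y)$ span $\F[H]/I^m$.
\end{proof}

\section{Finite groups of isometries}\label{sec:finite}

In this section $X$ and $H$ are as in Theorem \ref{thm:finite}. Every subgroup of $H$ satisfies the same hypotheses, so by Theorem \ref{thm:generators} the rank of $H$ is at most $\rho:=\lfloor32\cdot36^N\rfloor$. To study a section, we may replace $H$ by a subgroup and assume the section is $Q=H/H_0$ with $H_0\triangleleft H$.

A generic pair $(x,y)$ orders $Q$, and we write $Q_j(x,y)$ for the set of its first $j$ elements. Probabilities refer to the normalized product measure on $(U_3\cap\DD)^2$. Put $c:=(64\cdot18^N)^{-1}$, and let $C_1$ be the corresponding constant in Corollary \ref{cor:product}.

\begin{Def}
Let $1\le k\le|Q|$ be an integer. A generic pair is $k$\textit{-good} if $Q_{\lceil ck\rceil}(x,y)$ is covered by $C_1$ left cosets of a subgroup $E\le Q$ with $|E^{(C_1)}|\le C_1k$.
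\end{Def}

\begin{Pro}\label{pro:good}
For each $k$, a pair is $k$-good with probability at least $c$.
\end{Pro}

\begin{proof}
Call $(x,y)$ \textit{reduced} if $d(x,y)\le d(x,hy)$ for all $h\in H_0$. Let $A(x,y)$ be the image in $Q$ of $\{h: d(x,hy)\le d(x,y)\}$. If $(x,y)$ is generic and $1\le j\le|Q|$, there is exactly one $h\in H$ for which $(x,hy)$ is reduced and $|A(x,hy)|=j$. For this element,
\begin{equation}\label{eq:initial}
A(x,hy)=Q_j(x,y)\,h^{-1}.
\end{equation}
Consequently, for each $j$ and $r$, the reduced pairs in $U_r\times U_r$ with $|A|=j$ have $\mu$-measure $v(r)^2$.

Let $\mathcal S$ be the set of reduced pairs in $U_1\times U_1$ with $|A|\le k$, so that $\mu(\mathcal S)=k\,v(1)^2$. A pair $(x,y)\in\mathcal S$ has $d(x,y)\le3$, and its midpoint $z$ lies in $U_3$. Both halves $(x,z)$ and $(z,y)$ are reduced. Since $d(x,aby)\le d(x,az)+d(z,by)$, we have
\begin{equation}\label{eq:product}
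A(x,z)\,A(z,y)\subset A(x,y).
\end{equation}

The reduced pairs in $U_3\times U_3$ with $|A|\le ck$ have measure at most $ck\,v(3)^2\le4\cdot9^Nck\,v(1)^2$. By Lemma \ref{lem:pieces}, the pairs in $\mathcal S$ with a half of this kind have measure at most
\[ 2\cdot(4\cdot2^N)\cdot4\cdot9^Nck\,v(1)^2=\tfrac12k\,v(1)^2 . \]
For all other pairs in $\mathcal S$, Corollary \ref{cor:product} applies to \eqref{eq:product}. Their first halves therefore lie in the set $\mathcal T$ of reduced pairs in $U_3\times U_3$ for which $ck<|A|\le k$ and $A$ is covered by $C_1$ left cosets of a subgroup $E$ with $|E^{(C_1)}|\le C_1k$. Using Lemma \ref{lem:pieces} again,
\[ \mu(\mathcal T)\ge\frac{k\,v(1)^2}{8\cdot2^N}\ge ck\,v(3)^2 . \]

For a generic pair $(x,y)$, at most $k$ elements $h$ satisfy $(x,hy)\in\mathcal T$. So with probability at least $c$ there is such an $h$. In that case \eqref{eq:initial} shows that $(x,y)$ is $k$-good, with $E$ replaced by $h^{-1}Eh$.
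\end{proof}

\begin{Cor}\label{cor:simple}
If $Q$ is non-abelian and simple, then $|Q|\le C(N)$.
\end{Cor}

\begin{proof}
Assume $|Q|\ge2C_1$, and put $k:=\lfloor|Q|/2C_1\rfloor\ge|Q|/4C_1$. Let $E$ be the subgroup given by a $k$-good pair. Then $C_1|E|\ge ck$, so $[Q:E]\le4C_1^2/c$. Moreover $E\ne Q$, because $|Q^{(C_1)}|=|Q|>C_1k$. Hence $Q$ acts faithfully on $Q/E$.
\end{proof}

\begin{Pro}\label{pro:abelian}
There is $L(N)\in\mathbb N$ such that if $Q$ is a powerful $\ell$-group, then $|Q|\le|Q/Q'|^L$.
\end{Pro}

\begin{proof}
We may assume $\alpha:=|Q/Q'|\ge2$. Put $b:=\rho2^{C_1}$ and $m:=C_1+1$. Choose an integer $u\ge2b$, depending only on $N$, with $2^{u/(2b)-1}\ge C_1m/c$. Suppose $|Q|\ge\alpha^{u^J}$ for some $J\ge1$. It suffices to bound $J$ in terms of $N$. Consider the integers
\[ k_i:=|Q|\,\alpha^{-u^{J+1-i}},\qquad 1\le i\le J+1 . \]

Let $i\le J$, and let $(x,y)\in U_3\times U_3$ be $k_i$-good with subgroup $E$. Write $w:=u^{J+1-i}\ge u$. By Lemma \ref{lem:index},
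\[ (\alpha[Q:E])^b\ge[Q:E^{(C_1)}]\ge\alpha^w/C_1 . \]
Since $w/b\ge w/u+u/(2b)$, this gives
\[ [Q:E]\ge\alpha^{w/b-1}/C_1\ge m\,\alpha^{w/u}/c,\qquad\text{so}\qquad m|E|\le ck_{i+1}. \]

In particular $E$ has at least $m$ left cosets. Let $g_i\in Q$ be the first element of the $m$-th one. It comes after $Q_{\lceil ck_i\rceil}(x,y)$, which meets at most $C_1$ cosets, and it has at most $C_1|E|$ predecessors. Its position in the order on $Q$ thus lies in $(ck_i,ck_{i+1}]$. These intervals are disjoint, so different indices $i$ give different elements $g_i$.

Let $h_i\in H$ be the first element mapping to $g_i$. By Lemma \ref{lem:coset}, applied to the preimage of $E$ in $H$, the pair $(x,h_iy)$ is $m$-tight. Also $d(x,h_iy)\le7$. Therefore
\[ n_{m,3}(x,y)\ge\#\{i\le J:(x,y)\text{ is }k_i\text{-good}\}. \]
Averaging with Propositions \ref{pro:count} and \ref{pro:good} yields $cJ\le32(18m)^N$.
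\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}:]
Part (1) was noted at the start of this section, and part (2) is Corollary \ref{cor:simple}. Part (3) follows from Propositions \ref{pro:abelian} and \ref{pro:derived}.
\end{proof}

\section{Construction of the cones}\label{sec:cones}

The spaces in Theorem \ref{thm:example} are cones over torus bundles with hyperbolic monodromy and very small fibers. Along a horizontal geodesic, the growth of volume is governed by the second order behavior of the norm in the fiber directions. In a Finsler metric this behavior can depend on the direction of travel, and we use that freedom to cancel the monodromy.

\begin{proof}[Proof of Theorem \ref{thm:example}:]
Let $T:=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. This matrix is symmetric with eigenvalues $\lambda^{\pm1}$, where $\lambda>1$ and $\lambda^2<7$, so its real powers are defined. Fix a prime $\ell>5$, let $q$ be the order of $T$ modulo $\ell$, and put
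\[ G_\ell:=(\Z/\ell)^2\rtimes_T\Z/q. \]
A subgroup of index $<\ell$ contains $(\Z/\ell)^2$. If it is nilpotent, it acts unipotently on $(\Z/\ell)^2$. Since $T$ has distinct eigenvalues modulo $\ell$, the subgroup then equals $(\Z/\ell)^2$. So every nilpotent subgroup of $G_\ell$ has index at least $\min\{\ell,q\}$, which tends to infinity with $\ell$. We now build a space on which $G_\ell$ acts.

\medskip
\noindent\textbf{Step 1:} The Finsler metric.

Since $\int_0^\pi d\phi/\sin\phi=\infty$, there is a smooth function $u$, compactly supported in $(0,\pi)$, with $0\le u\le1/\sin\phi$ and $\int u=q\pi$. Extend it $\pi$-periodically, and let $f$ be a primitive of $q-u$. Then $f$ is $\pi$-periodic and
\begin{equation}\label{eq:f}
|(q-f'(\phi))\sin\phi|\le1 .
\end{equation}
Let $\omega_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $(\eta,\zeta)\in\R^2\times\R^2$, write $\phi:=\arg\eta$ and $\omega:=\omega_0(\tau\log(|\zeta|/|\eta|))$, and define
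\[ \|(\eta,\zeta)\|_*^2:=|\eta|^2+(1-\omega)|\zeta|^2+\omega\,|T^{f(\phi)}\zeta|^2 . \]
This function is $2$-homogeneous, smooth away from $0$, and even in each of $\eta$ and $\zeta$. On the support of $\omega$ we have $|\zeta|\le e^{-1/\tau}|\eta|$. There its Hessian is block diagonal with blocks $2\,\mathrm{Id}$ and $2(1-\omega)\mathrm{Id}+2\omega T^{2f}$, up to an error that tends uniformly to $0$ as $\tau\to0$. Fix $\tau>0$ so small that $\|\cdot\|_*$ is a strongly convex norm.

On $\tilde M:=(0,\infty)\times\R\times\R^2$, with coordinates $(r,\theta,y)$, give the covector $\xi_r\,dr+\xi_\theta\,d\theta+\langle\xi,dy\rangle$ the norm $\|(\eta,\zeta)\|_*$, where
\[ \eta=(\xi_r,\xi_\theta/r),\qquad\zeta=r^{-1}T^{q\theta}\xi . \]
This defines a smooth reversible Finsler metric. The translations in $y$ and the maps $\sigma_s(r,\theta,y):=(r,\theta+s/q,T^sy)$ are isometries, and dilations in $r$ are homotheties. Together these symmetries act transitively.

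We have $\|(\eta,\zeta)\|_*\ge\|(\eta,0)\|_*=|\eta|$. By duality and strict convexity, the projection to the flat metric $dr^2+r^2d\theta^2$ does not increase the length of a vector, and it preserves the length exactly when the $y$-component vanishes. Call such vectors \textit{horizontal}. They correspond to covectors with $\xi=0$, and $\xi$ is conserved along geodesics.

\medskip
\noindent\textbf{Step 2:} The space.

For $\delta>0$, let $M_\delta$ be the quotient of $\tilde M$ by the group generated by $\sigma_q$ and the translations in $\delta\Z^2$. Its completion $X_\delta$ is obtained by adding one point $o$ at $r=0$. We give it the measure
\[ \mm:=r^{140}\mm_0,\qquad\mm_0:=r\,dr\,d\theta\,dy. \]
The map $\sigma_1$ and the translations in $(\delta/\ell)\Z^2$ induce an action of $G_\ell$ on $X_\delta$ by measure preserving isometries. It fixes $o$ and is free on $M_\delta$.

Let $B$ be the Euclidean cone over a circle of length $1$, and let $\Pi:X_\delta\to B$ be the projection. The fiber at radius $r$ has diameter at most $C(\ell)\delta r$. Lifting curves horizontally gives
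\begin{equation}\label{eq:close}
0\le d(x,z)-d_B(\Pi x,\Pi z)\le C(\ell)\,\delta\min\{r(x),r(z)\}.
\end{equation}
For small $\delta$, it follows that $d(x,z)<r(x)+r(z)$ whenever $x,z\ne o$. So no minimizing geodesic has $o$ in its interior, and $X_\delta$ is non-branching by uniqueness for the geodesic equation.

\medskip
\noindent\textbf{Step 3:} Horizontal geodesics.

Let $\gamma:[0,t]\to\tilde M$ be a unit speed geodesic. Let $J(s)$ be the density of $\mm_0$ along $\gamma$ in polar coordinates centered at $\gamma(0)$, and put $\Psi(\gamma):=tJ'(t)/J(t)$. This number is invariant under the symmetries, so we normalize $\gamma(t)=(1,0,0)$. The geodesics with $0\le t\le1/2$ are then parametrized by the compact set of pairs $(\dot\gamma(t),t)$. On it, $\Psi$ is continuous where $J(t)\ne0$, and it extends continuously to $t=0$ with value $3$.

We claim that $\Psi(\gamma)\le33$ if $\gamma$ is horizontal and $t\le1/2$. Near $\xi=0$ the Hamiltonian is
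\[ \tfrac12|\eta|^2+\tfrac12r^{-2}|T^\beta\xi|^2,\qquad\beta:=q\theta+f(\phi). \]
The second term is quadratic in $\xi$. Hence $\gamma$ projects to a straight line, and the linearized flow splits into a Euclidean part and a fiber part. In the latter, the variation of $y$ at time $s$ is $\int_0^sr^{-2}T^{2\beta}$ applied to the variation of $\xi$. Up to a constant factor,
\[ J(s)=s\,S_+(s)S_-(s),\qquad S_\pm(s):=\int_0^sr^{-2}\lambda^{\pm2\beta}. \]
Along a straight line, $\dot\theta=-\dot\phi=\sin\phi/r$, so \eqref{eq:f} gives $|\dot\beta|\le1/r$. As $1/2\le r\le3/2$ on $\gamma$, the function $\beta$ varies by at most $1$. Thus $S_\pm'(t)\le\frac94\lambda^2S_\pm'(s)\le16S_\pm'(s)$ for all $s\le t$, and $\Psi(\gamma)\le1+16+16$.

\medskip
\noindent\textbf{Step 4:} For small $\delta$, every minimizing unit speed geodesic $\gamma:[0,t]\to M_\delta$, with $r:=r(\gamma(t))$, satisfies:
\begin{enumerate}
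\item[(a)] If $t\le r/2$, then $\Psi(\gamma)\le34$.
\item[(b)] If $t\ge10r$, then $(r\circ\gamma)'(t)\le-1/2$.
\end{enumerate}

Suppose (a) fails along a sequence $\delta_i\to0$. Lift the geodesics to $\tilde M$, normalize them, and pass to a limit. If the limit has length $0$, then $\Psi\to3$. Otherwise \eqref{eq:close} shows that the projection preserves the length of the limit, so the limit is horizontal. Both cases contradict Step 3.

Suppose (b) fails along a sequence $\delta_i\to0$. We may assume $r=1$ and $t=10$. By \eqref{eq:close}, a subsequence of the projections converges to a minimizing segment in $B$ of length $10$ ending at radius $1$. The convergence is smooth near that endpoint, by the compactness in Step 3. The other endpoint has radius $R\ge9$, and the two endpoints make an angle $\psi\le1/2$ at the tip. The final radial velocity of the segment is $(1-R\cos\psi)/10<-1/2$, a contradiction.

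\medskip
\noindent\textbf{Step 5:} For $\delta$ as in Step 4, $X_\delta$ satisfies $\MCP(0,2100)$.

Fix $x\in M_\delta$. Since the cut locus is null, almost every point is of the form $z=\gamma(t)$, where $\gamma$ is a minimizing unit speed geodesic from $x$ that remains minimizing beyond $t$. At such a point, $J'(t)/J(t)=\Delta_0d_x(z)$. Here $d_x:=d(x,\cdot)$, and $\Delta_0$ is the Finsler Laplacian associated with $\mm_0$.

Put $r:=r(z)$, $s:=\min\{t,r/2\}$, and $w:=\gamma(t-s)$. The function $d(x,w)+d_w$ touches $d_x$ from above at $z$, and both are smooth there. By ellipticity and (a),
\[ \Delta_0d_x(z)\le\Delta_0d_w(z)\le34/s . \]
It follows that
\[ \frac{d}{dt}\log(r^{140}J)\le\frac{34}{s}+140\,\frac{\dot r}{r}. \]
If $t\le10r$, the right side is at most $(680+1400)/t$. If $t\ge10r$, then by (b) it is at most $(68-70)/r<0$. So the polar density of $\mm$, divided by $t^{2080}$, is non-increasing along each minimizing geodesic from $x$. This gives \eqref{eq:mcp} with $\kappa=1$ and $N=2100$. For $x=o$, the minimizing geodesics are radial and the polar density is proportional to $t^{141}$, so the same inequality holds.
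\end{proof}

\section{Proof of Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:margulis}:]
Rescale $X$ so that $\kappa(10)\le2$. All constants below, including $\varepsilon$, then depend only on $N$. If $K\ge0$, every rescaling has this property, which accounts for the last assertion of the theorem. Write $\Gamma_\varepsilon:=\Gamma_\varepsilon(p)$.

\medskip
\noindent\textbf{Step 1:} Reduction to a finite normal subgroup.

Let $A:=\{g\in\Gamma: d(p,gp)\le1/4\}$. Choose a maximal set $Y\subset A^2$ such that the points $gp$, $g\in Y$, have mutual distances $>1/4$. Then $A^2\subset YA$, and $|Y|\le C(N)$ by Lemma \ref{lem:bg} for the trivial group. So $A$ is a $C(N)$-approximate group. Let $F_0\triangleleft E$ and the integer $C_0=C_0(N)$ be given by Theorem \ref{thm:bgt}. Since $F_0\subset A^4$, its elements move $p$ by at most $1$.

Assume $\varepsilon\le1/(4C_0)$, and put $S:=\{g: d(p,gp)\le\varepsilon\}$. Following \cite{BGT12}, note that $S^{C_0}\subset A$ meets at most $C_0$ left cosets of $E$. Hence $S^{j+1}E=S^jE$ for some $j<C_0$, and so $\Gamma_\varepsilon E=S^jE$. Therefore $\Gamma_1:=\Gamma_\varepsilon\cap E$ has index $\le C_0$ in $\Gamma_\varepsilon$.

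Theorem \ref{thm:finite} applies to $F:=F_0\cap\Gamma_1\triangleleft\Gamma_1$. The quotient $\Gamma_1/F$ embeds in a nilpotent group of step $\le C_0$ with $C_0$ generators, so it has bounded rank. Since $F$ has bounded rank, so does $\Gamma_\varepsilon$. In particular, in any subgroup of $\Gamma_\varepsilon$, an intersection of subgroups of bounded index again has bounded index.

\medskip
\noindent\textbf{Step 2:} Construction of $G$.

Take a maximal chain $1=M_0<\dots<M_n=F$ of normal subgroups of $\Gamma_1$. Each factor $M_i/M_{i-1}$ is either an $\F_\ell$-vector space for some $\ell$, or a direct power of a non-abelian simple group. By Theorem \ref{thm:finite}(1), the dimension in the first case and the number of direct factors in the second are bounded. By Theorem \ref{thm:finite}(2), the non-abelian factors have bounded order.

Let $\Gamma_2\le\Gamma_1$ be the intersection of the kernels of the conjugation actions on the non-abelian factors. It has bounded index. These factors have trivial center, so $\Gamma_2\cap M_i=\Gamma_2\cap M_{i-1}$ whenever $M_i/M_{i-1}$ is non-abelian. Hence $\Gamma_2\cap F$ is solvable, and so is $\Gamma_2$.

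By Theorem \ref{thm:malcev}, for each abelian factor there is a subgroup of bounded index in $\Gamma_2$ whose action on that factor is triangularizable. Let $G$ be the normal core in $\Gamma_\varepsilon$ of the intersection of $\Gamma_2$ with all these subgroups. It has bounded index in $\Gamma_\varepsilon$, and it is finite-by-nilpotent because $G\le\Gamma_1$.

The group $G'$ acts unipotently on each factor of the series $G'\cap M_i$, and $G'/(G'\cap F)$ is nilpotent. Thus $G'$ is nilpotent. The finite group $G'\cap F$ is then the product of its Sylow subgroups, so by Theorem \ref{thm:finite}(3) it has bounded derived length. As $G/(G\cap F)$ has step $\le C_0$, the derived length of $G$ is bounded too. Each factor of the derived series has boundedly many generators, so $G$ is polycyclic of bounded length.

\medskip
\noindent\textbf{Step 3:} The bounds by $N$.

Put $b:=\lfloor N\rfloor+1$, and choose $m=m(N)$ with
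\[ \big(m/(bC_0)\big)^b>32(18m)^N . \]
Assume also that $\varepsilon\le1/(2C_0m)$. Both $\Gamma_\varepsilon$ and $\Gamma_1$ are generated by words of length $\le2C_0$ in $S$, hence by elements that move $p$ by at most $1/m$. By Theorem \ref{thm:generators}(2), every quotient $H$ of either group satisfies
\begin{equation}\label{eq:hilbert}
\dim_\F\F[H]/I^m\le32(18m)^N
\end{equation}
over every field $\F$.

The groups $G$ and $\Gamma_1$ have the same Hirsch length, and $\Gamma_1$ has a torsion free nilpotent quotient $H$ of that Hirsch length and of step $\le C_0$. Suppose this length is at least $b$. In Theorem \ref{thm:jennings}, count the tuples with $n_i<m/(bC_0)$ for $i\le b$ and $n_i=0$ for $i>b$. This gives $\dim\mathbb Q[H]/I^m\ge(m/(bC_0))^b$, contradicting \eqref{eq:hilbert}.

Similarly, suppose $\Gamma_\varepsilon$ maps onto $H=(\Z/\ell)^b$ with $\ell\ge m$. Then $\F_\ell[H]/I^m$ has a basis consisting of the monomials of degree $<m$ in $b$ variables. There are at least $(m/b)^b$ of them, again contradicting \eqref{eq:hilbert}.
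\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pi1}:]
The Finsler manifolds in the statement are non-branching and satisfy $\CD(K,N)$ \cite{O09}. In general, the universal cover $\tilde X$, with the lifted distance and measure, is non-branching and satisfies $\CD(K,N)$ locally. Cavalletti--Sturm proved that such a space satisfies $\MCP(K,N)$ \cite{CS12}. The group $\Gamma=\pi_1(X,p)$ acts discretely on $\tilde X$ by measure preserving isometries. Let $\tilde p$ be a lift of $p$.

A loop at $p$ in $B_{\varepsilon/3}(p)$ is homotopic to a product of loops of length $\le\varepsilon$. So the image in question is a subgroup of $\Gamma_\varepsilon(\tilde p)$, and we intersect it with the group $G$ of Theorem \ref{thm:margulis}. If $\mathrm{diam}(X)\le D$, the same subdivision argument shows that $\Gamma=\Gamma_{3D}(\tilde p)$, and Theorem \ref{thm:generators}(1) applies.
\end{proof}

\end{document}
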